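\documentclass[12pt]{amsart}

\usepackage{a4}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\fie}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Rv}{R^{\vee}}
\newcommand{\cb}{\overline{c}}
\newcommand{\yd}[1]{{}^{#1}_{#1}\mathcal{YD}}
\newcommand{\Mod}[1]{{}_{#1}\cC}
\newcommand{\Com}[1]{{}^{#1}\cC}
\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\swo}[1]{^{(#1)}}
\newcommand{\swe}[1]{_{[#1]}}
\newcommand{\sws}[1]{_{\langle#1\rangle}}
\newcommand{\swoss}[1]{^{\langle\langle#1\rangle\rangle}}

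\title[Dual pairs and the braid relation]{Yetter-Drinfeld modules over dual pairs of Hopf algebras and the braid relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Heckenberger and Schneider, the bosonizations of two dually paired braided Hopf algebras have isomorphic braided monoidal categories of rational Yetter-Drinfeld modules. We give a short proof of this theorem in its original generality. The Yetter-Drinfeld condition is a braid relation, and the duality acts on this relation by conjugation with the half twist on three strands. The same conjugation yields the monoidal structure. The faithfulness hypothesis of the original theorem turns out to be superfluous.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $\fie$ and a Hopf algebra $H$ over $\fie$ whose antipode is bijective, and write $\cC=\yd{H}$ for its category of left Yetter-Drinfeld modules. For a dual pair $(R,\Rv)$ of Hopf algebras in $\cC$ with bijective antipodes, Heckenberger and Schneider \cite[Theorem 7.1]{HS13} constructed, under a faithfulness hypothesis, a braided monoidal isomorphism
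\begin{align}\label{intro1}
(\Omega,\omega):\yd{R\#H}_{\rat}\to\yd{\Rv\#H}_{\rat}
\end{align}
between the rational Yetter-Drinfeld modules over the two bosonizations. The functor $\Omega$ turns the coaction of $R$ into an action of $\Rv$, and the action of $R$ into a coaction of $\Rv$. It is the source of the reflections of Nichols algebras \cite[Section 8]{HS13}. In Theorem \ref{theor:main} we prove \eqref{intro1} again, with the same formulas for $\Omega$ and $\omega$ and without the faithfulness hypothesis.

The earlier proofs factor $\Omega$ through other categories of Yetter-Drinfeld modules. In \cite{HS13} one passes from right to left relative Yetter-Drinfeld modules, then to Drinfeld centers, and finally changes sides once more. Barvels, Lentner and Schweigert \cite{BLS15} work in an arbitrary braided category and compose a duality functor with a change of sides. They need a copairing, which in our setting forces $R$ to be finite-dimensional. Graded pairs with finite-dimensional components are treated in \cite[Theorem 12.3.2]{HS20} and, over coquasi-Hopf algebras, by Li and Liu \cite{LL26}. There the route leads through a coopposite Hopf algebra in the category with the inverse braiding, and through the changes of sides in \cite[Theorems 3.4.15, 3.4.16]{HS20}. An extension to ind-completions of rigid braided abelian categories is given in \cite{Li26}.

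We need no centers, no right Yetter-Drinfeld modules and no auxiliary Hopf algebras. An $R$-comodule $X$ and an $R$-module $Y$ in $\cC$ define a map $s:X\ot Y\to Y\ot X$, by the formula for the Yetter-Drinfeld braiding. Let $t$ be the analogous map for $\Rv$, and $\cb$ the inverse braiding of $\cC$. Under the duality between comodules and rational modules, a two-line computation gives $\cb\,t=s\,\cb$. Hence the half twist $\tau=\cb_1\cb_2\cb_1$ satisfies
\begin{align}\label{intro2}
\tau t_1=s_2\tau,\qquad \tau t_2=s_1\tau .
\end{align}
The theorem follows from \eqref{intro2}. Indeed, $M$ is a Yetter-Drinfeld module precisely when $s_1s_2s_1=s_2s_1s_2$ on all $X\ot M\ot Y$, and this relation is symmetric in the indices $1$ and $2$. Tensor products of comodules and of modules correspond to $s_1s_2$ and $s_2s_1$, so that the duality reverses tensor products. The braiding restores their order.

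Several ingredients are known. The functor $\Omega$ is due to \cite{HS13}, and the description of $\omega$ as a product of two braidings can be found in \cite{BLS15,HS20}. Testing the Yetter-Drinfeld condition on the maps $s$ is the idea behind the center construction, see \cite[Section 4]{HS13} and \cite[Proposition 3.4.5]{HS20}. For a finite-dimensional bialgebra $A$, Lebed \cite{Leb13} expressed this condition as a braid relation on $A\ot M\ot A^*$, and Proposition \ref{propo:braid} is a variant of her observation. That the half twist interchanges the generators of the braid group goes back to Garside \cite{Gar69}. For Yetter-Drinfeld modules, the equation $\cb\,t=s\,\cb$ says that \eqref{intro1} is braided, so it is implicit in all earlier proofs. Our contribution is to prove it first, for bare modules and comodules, and to deduce the rest from it by \eqref{intro2}.

We use without proof only the basic properties of Yetter-Drinfeld modules and of the bosonization recalled in Section \ref{sec:prelim}. All modules and comodules are left ones, and $\cS$ denotes the antipode of an ordinary Hopf algebra. If $f$ is a map between tensor products of two factors, then $f_1=f\ot\id$ and $f_2=\id\ot f$ on tensor products of three factors. We omit the objects from the notation of $c$, $\cb$, $\tau$, $s$ and $t$ when they are determined by the context.

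\section{Preliminaries on the half twist and on bosonization}\label{sec:prelim}

The action and the coaction of $H$ on $V\in\cC$ are written as $h\cdot v$ and $v\mapsto v\sw{-1}\ot v\sw0$. The category $\cC$ has the two braidings $c_{V,W}$ and $\cb_{V,W}=c_{W,V}^{-1}$, where
\begin{align*}
c_{V,W}(v\ot w)=v\sw{-1}\cdot w\ot v\sw0,\qquad
\cb_{V,W}(v\ot w)=w\sw0\ot\cS^{-1}(w\sw{-1})\cdot v.
\end{align*}
We put $c^2_{V,W}=c_{W,V}c_{V,W}$. The linear map
\begin{align*}
\theta_V:V\to V,\quad v\mapsto\cS(v\sw{-1})\cdot v\sw0,
\end{align*}
is bijective with inverse $v\mapsto\cS^{-2}(v\sw{-1})\cdot v\sw0$.

\begin{lemma}\label{lem:kernel}
Let $F:U\ot W\to N$ be a morphism in $\cC$. Then the subspace $\{w\in W\mid F(U\ot w)=0\}$ is a subobject of $W$.
\end{lemma}

\begin{proof}
Since $F$ is linear and colinear over $H$,
\begin{align*}
F(u\ot h\cdot w)&=h\sw2\cdot F(\cS^{-1}(h\sw1)\cdot u\ot w),\\
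w\sw{-1}\ot F(u\ot w\sw0)&=\cS(u\sw{-1})F(u\sw0\ot w)\sw{-1}\ot F(u\sw0\ot w)\sw0 .
\end{align*}
The right-hand sides vanish if $F(U\ot w)=0$.
\end{proof}

For $U,V,W\in\cC$, the \emph{half twist} is the isomorphism
\begin{align*}
\tau=\cb_1\cb_2\cb_1=\cb_2\cb_1\cb_2:U\ot V\ot W\to W\ot V\ot U.
\end{align*}
Since $\cb_{U\ot V,W}=\cb_1\cb_2$ and $\cb_{U,V\ot W}=\cb_2\cb_1$, it can be written as
\begin{align}\label{tau}
\tau=\cb_{V\ot U,W}\,\cb_1=\cb_2\,\cb_{U\ot V,W}=\cb_{U,W\ot V}\,\cb_2=\cb_1\,\cb_{U,V\ot W}.
\end{align}

\begin{lemma}\label{lem:twist}
Let $f:U\ot V\to V\ot U$ and $g:V\ot U\to U\ot V$ be morphisms in $\cC$ with $\cb f=g\cb$, and let $W\in\cC$. Then $\tau f_1=g_2\tau$ on $U\ot V\ot W$, and $\tau f_2=g_1\tau$ on $W\ot U\ot V$.
\end{lemma}

\begin{proof}
By \eqref{tau} and the naturality of $\cb$,
\begin{align*}
\tau f_1&=\cb_{U\ot V,W}\,g_1\cb_1=g_2\,\cb_{V\ot U,W}\,\cb_1=g_2\tau,\\
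\tau f_2&=\cb_{W,U\ot V}\,g_2\cb_2=g_1\,\cb_{W,V\ot U}\,\cb_2=g_1\tau.\qedhere
\end{align*}
\end{proof}

Let $R$ be a Hopf algebra in $\cC$ with comultiplication $r\mapsto r\swo1\ot r\swo2$ and bijective antipode $\cS_R$. Its bosonization $A=R\#H$ \cite{Rad85,Maj94} is the Hopf algebra on $R\ot H$ which contains $R$ and $H$ as subalgebras and satisfies
\begin{gather}
hr=(h\sw1\cdot r)h\sw2,\qquad
\Delta(rh)=r\swo1{r\swo2}\sw{-1}h\sw1\ot{r\swo2}\sw0h\sw2,\label{smash}\\
\cS(rh)=\cS(r\sw{-1}h)\cS_R(r\sw0)\label{bigS}
\end{gather}
for all $r\in R$, $h\in H$. The multiplication $H\ot R\to A$ is bijective, and hence so is $\cS$, by \eqref{bigS}. We write $\pi(rh)=\varepsilon(r)h$ and $\vartheta(rh)=r\varepsilon(h)$.

Let $\Mod{R}$ and $\Com{R}$ be the monoidal categories of $R$-modules and of $R$-comodules in $\cC$. Actions are denoted by $\lambda(r\ot y)=ry$, and coactions by $\delta(x)=x\sws{-1}\ot x\sws0$. An object $Y\in\Mod{R}$ is an $A$-module, and an object $X\in\Com{R}$ is an $A$-comodule, by
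\begin{align}\label{Astructure}
(rh)y=r(h\cdot y),\qquad
x\swe{-1}\ot x\swe0=x\sws{-1}{x\sws0}\sw{-1}\ot{x\sws0}\sw0 .
\end{align}
By \eqref{smash}, the tensor products of $\Mod{R}$ and $\Com{R}$ become the usual tensor products of $A$-modules and of $A$-comodules.

Let $\cP(R)$ be the monoidal category of objects of $\cC$ equipped with an action and a coaction of $R$ in $\cC$. No compatibility between the two is required. Morphisms are the $R$-linear and $R$-colinear morphisms of $\cC$. The next lemma is an elementary form of a result of Bespalov \cite{Bes97}.

\begin{lemma}\label{lem:boson}
By \eqref{Astructure}, $\yd{A}$ is identified with the full monoidal subcategory of all $M\in\cP(R)$ such that
\begin{align}\label{YD}
(a\sw1m)\swe{-1}a\sw2\ot(a\sw1m)\swe0=a\sw1m\swe{-1}\ot a\sw2m\swe0
\end{align}
for all $a\in A$, $m\in M$.
\end{lemma}

\begin{proof}
As $A$ is a smash product and a smash coproduct, an $A$-module is an $H$-module with an $H$-linear action of $R$, and an $A$-comodule is an $H$-comodule with an $H$-colinear coaction of $R$. The two coactions are recovered by applying $\pi$ and $\vartheta$. A map is (co)linear over $A$ if and only if it is so over $H$ and over $R$. Equation \eqref{YD} is equivalent to the Yetter-Drinfeld condition
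\begin{align*}
(am)\swe{-1}\ot(am)\swe0=a\sw1m\swe{-1}\cS(a\sw3)\ot a\sw2m\swe0 .
\end{align*}
It remains to see that this condition implies $M\in\cP(R)$. Applying $\pi\ot\id$ for $a\in H$ gives $M\in\cC$. Applying $\pi\ot\id$ for $a\in R$ shows that $\lambda$ is $H$-colinear. Applying $\vartheta\ot\id$ for $a\in H$ shows that $\delta$ is $H$-linear.
\end{proof}

\section{Yetter-Drinfeld modules and the braid relation}\label{sec:braid}

We keep $R$ and $A$ as above. For $X\in\Com{R}$ and $Y\in\Mod{R}$ consider the morphism
\begin{align}\label{defs}
s_{X,Y}=(\lambda\ot\id)(\id\ot c_{X,Y})(\delta\ot\id):X\ot Y\to Y\ot X
\end{align}
in $\cC$. By \eqref{Astructure}, $s_{X,Y}(x\ot y)=x\swe{-1}y\ot x\swe0$. Thus $s$ is the braiding of $\yd{A}$ when $X,Y\in\yd{A}$, and for all $X,X'\in\Com{R}$ and $Y,Y'\in\Mod{R}$,
\begin{align}\label{hexagon}
s_{X\ot X',Y}=s_1s_2,\qquad s_{X,Y\ot Y'}=s_2s_1 .
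\end{align}

We regard $A=R\ot H$ as an object of $\Com{R}$ with coaction $\Delta_R\ot\id$, where $H\in\cC$ has the adjoint action and the regular coaction. By \eqref{smash}, the associated $A$-coaction is the comultiplication of $A$.

\begin{lemma}\label{lem:linear}
Let $Y,Y'\in\Mod{R}$, and let $f:Y\to Y'$ be a morphism in $\cC$. If $(f\ot\id)s_{X,Y}=s_{X,Y'}(\id\ot f)$ for all $X\in\Com{R}$, then $f$ is $R$-linear.
\end{lemma}

\begin{proof}
Take $X=A$, and use $(\id\ot\varepsilon)s_{A,Y}(a\ot y)=ay$.
\end{proof}

\begin{propo}\label{propo:braid}
Let $M\in\cP(R)$. For $X\in\Com{R}$ and $Y\in\Mod{R}$ consider the relation
\begin{align}\label{braid}
s_1s_2s_1=s_2s_1s_2:X\ot M\ot Y\to Y\ot M\ot X.
\end{align}
\begin{enumerate}
\item If $M\in\yd{A}$, then \eqref{braid} holds for all $X$ and $Y$.
\item Let $Y_0\in\Mod{R}$ be faithful as an $R$-module. Assume that \eqref{braid} holds for all $X$ and for all $Y=Y_0\ot V$, where $V\in\cC$ and $R$ acts on the first factor. Then $M\in\yd{A}$.
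\end{enumerate}
\end{propo}

\begin{proof}
The two sides of \eqref{braid} send $x\ot m\ot y$ to
\begin{align*}
(x\swe{-2}m)\swe{-1}x\swe{-1}y\ot(x\swe{-2}m)\swe0\ot x\swe0
\quad\text{and}\quad
x\swe{-2}m\swe{-1}y\ot x\swe{-1}m\swe0\ot x\swe0 .
\end{align*}
Hence (1) follows from \eqref{YD}. For (2), take $X=A$ and apply $\varepsilon$ to the last factor. We obtain \eqref{YD} as soon as $Y$ is a faithful $A$-module.

Let $V=H$ with the regular action and the coaction $h\mapsto h\sw1\cS(h\sw3)\ot h\sw2$, and $Y=Y_0\ot V$. Suppose that $a=\sum_ih_ir_i$ annihilates $Y$, where $r_i\in R$ and the $h_i\in H$ are linearly independent. For $y\in Y_0$, the element $a(y\ot1)=0$ is the image of $\sum_ir_iy\ot h_i$ under the bijection $z\ot h\mapsto h\sw1\cdot z\ot h\sw2$ of $Y_0\ot H$. Thus $r_iY_0=0$ for all $i$, and $a=0$.
\end{proof}

\section{Dual pairs and rational modules}\label{sec:pairs}

\begin{defin}\label{defin:pair}
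Let $R$ and $\Rv$ be Hopf algebras in $\cC$ which are unions of their finite-dimensional subobjects. They form a \emph{dual pair} with respect to a non-degenerate bilinear form $e=\langle\;,\;\rangle:\Rv\ot R\to\fie$ if
\begin{align}
\langle h\cdot\xi,x\rangle&=\langle\xi,\cS(h)\cdot x\rangle,&
\xi\sw{-1}\langle\xi\sw0,x\rangle&=\cS^{-1}(x\sw{-1})\langle\xi,x\sw0\rangle,\label{pair1}\\
\langle\xi\eta,x\rangle&=\langle\xi,x\swo2\rangle\langle\eta,x\swo1\rangle,&
\langle1,x\rangle&=\varepsilon(x),\label{pair2}\\
\langle\xi,xy\rangle&=\langle\xi\swo1,y\rangle\langle\xi\swo2,x\rangle,&
\langle\xi,1\rangle&=\varepsilon(\xi)\label{pair3}
\end{align}
for all $h\in H$, $\xi,\eta\in\Rv$ and $x,y\in R$. A module over one of the two algebras is \emph{rational} if each of its elements is annihilated by the orthogonal complement $E^{\perp}$ of some finite-dimensional subspace $E$ of the other.
\end{defin}

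Equations \eqref{pair1} say that $e$ is a morphism in $\cC$. In \cite[Definition 2.2]{HS13} the comultiplications are also required to be continuous; we will not use this. From now on $(R,\Rv)$ is a dual pair with bijective antipodes. The index $\rat$ indicates the full subcategory of objects which are rational as modules over $R$, respectively $\Rv$.

\begin{lemma}\label{lem:transpose}
Let $U,V,M\in\cC$, and let $p:U\ot V\to\fie$ be a morphism in $\cC$ which is non-degenerate as a bilinear form. Then $\delta\mapsto\lambda=(p\ot\id)(\id\ot\delta)$ is a bijection from the morphisms $\delta:M\to V\ot M$ onto the morphisms $\lambda:U\ot M\to M$ with the following property: for each $m\in M$ there is a finite-dimensional subspace $E\subseteq V$ with $\lambda(E^{\perp}\ot m)=0$, where $E^\perp$ is taken with respect to $p$.
\end{lemma}

\begin{proof}
By non-degeneracy, $U/E^{\perp}\cong E^*$ for finite-dimensional $E$. Hence a linear map $U\to M$ vanishes on $E^{\perp}$ if and only if it has the form $u\mapsto(p\ot\id)(u\ot z)$ with $z\in E\ot M$, and $z$ is unique in $V\ot M$. This proves the claim for linear maps instead of morphisms. If $\delta$ is a morphism, then so is $\lambda$. If $\lambda$ is a morphism, apply Lemma \ref{lem:kernel} to
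\begin{align*}
U\ot\bigl(M\oplus(V\ot M)\bigr)\to M,\quad u\ot(m,z)\mapsto\lambda(u\ot m)-(p\ot\id)(u\ot z).
\end{align*}
It shows that the graph of $\delta$ is a subobject, that is, $\delta$ is a morphism.
\end{proof}

\begin{propo}\label{propo:D}
There are isomorphisms of categories
\begin{align*}
D:\Com{R}\to\Mod{\Rv}_{\rat},\qquad D':\Com{\Rv}\to\Mod{R}_{\rat}
\end{align*}
which do not change the underlying objects and morphisms of $\cC$. For $(X,\delta)\in\Com{R}$ and $(Y,\delta')\in\Com{\Rv}$, the actions on $DX$ and $D'Y$ are
\begin{align}
\lambda'&=(e\ot\id)(\id\ot\delta),\label{D}\\
\lambda&=(e\,c_{R,\Rv}\ot\id)\bigl(\id\ot(c^2_{\Rv,Y})^{-1}\delta'\bigr),\label{Dprime}
\end{align}
respectively. Moreover,
\begin{align}\label{mirror}
\lambda\,\cb_{Y,R}=(\id\ot e)(\cb_{\Rv,Y}\,\delta'\ot\id).
\end{align}
\end{propo}

\begin{proof}
(1) By Lemma \ref{lem:transpose} for $p=e$, formula \eqref{D} is a bijection between the morphisms $\delta$ and the morphisms $\lambda'$ satisfying the rationality condition. By \eqref{pair2} and non-degeneracy, $\lambda'$ is associative and unital if and only if $\delta$ is coassociative and counital.

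(2) Let $p=e\,c_{R,\Rv}$. By \eqref{pair1},
\begin{align}\label{ptheta}
p(r\ot\xi)=\langle\xi,\theta_R(r)\rangle,
\end{align}
so $p$ is non-degenerate. If $E\subseteq\Rv$ is a subobject, then $E^{\perp}$ is a subobject of $R$ by Lemma \ref{lem:kernel}, and hence $\theta_R^{-1}(E^{\perp})=E^{\perp}$. Therefore $p$ and $e$ define the same rationality condition. By Lemma \ref{lem:transpose}, formula \eqref{Dprime} is a bijection between the morphisms $\delta'$ and the morphisms $\lambda$ satisfying this condition.

Let $\rho=\lambda\cb_{Y,R}$ and $\gamma=\cb_{\Rv,Y}\delta'$. Then $(c^2_{\Rv,Y})^{-1}\delta'=\cb_{Y,\Rv}\gamma$, and the naturality of $\cb$ gives
\begin{align*}
\rho&=(e\,c\ot\id)\,\cb_{\Rv\ot Y,R}\,(\cb\gamma\ot\id)
=(e\ot\id)\,\cb_2\cb_1(\gamma\ot\id)
=(\id\ot e)(\gamma\ot\id).
\end{align*}
This is \eqref{mirror}. Together with \eqref{pair3} it shows that $\lambda$ is unital if and only if $\delta'$ is counital.

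To compare associativity with coassociativity, let $e_2=e(\id\ot e\ot\id)$, a non-degenerate pairing of $\Rv\ot\Rv$ with $R\ot R$. By \eqref{pair1},
\begin{align*}
e_2(\cb(\xi\ot\eta)\ot x\ot y)=\langle\eta\sw0,y\rangle\langle\xi,\eta\sw{-1}\cdot x\rangle=e_2(\xi\ot\eta\ot\cb(x\ot y)).
\end{align*}
Let $\mu$ be the multiplication of $R$ and $\Delta$ the comultiplication of $\Rv$. By \eqref{mirror}, \eqref{pair3} and the last equation,
\begin{align*}
\rho(\rho\ot\id)&=(\id\ot e_2)\bigl((\gamma\ot\id)\gamma\ot\id_{R\ot R}\bigr),\\
\rho(\id\ot\mu\cb)&=(\id\ot e_2)\bigl((\id\ot\cb\Delta)\gamma\ot\id_{R\ot R}\bigr).
\end{align*}
On the other hand, by \eqref{tau} and the naturality of $\cb$,
\begin{align*}
\rho(\rho\ot\id)&=\lambda(\id\ot\lambda)\tau,&
(\gamma\ot\id)\gamma&=\tau(\id\ot\delta')\delta',\\
\rho(\id\ot\mu\cb)&=\lambda(\mu\ot\id)\tau,&
(\id\ot\cb\Delta)\gamma&=\tau(\Delta\ot\id)\delta'.
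\end{align*}
Hence $\lambda$ is associative if and only if $\delta'$ is coassociative.

(3) By \eqref{D}, \eqref{mirror} and non-degeneracy, in both cases a morphism of $\cC$ commutes with the coactions if and only if it commutes with the corresponding actions.
\end{proof}

We denote by $t$ the maps \eqref{defs} formed with $\Rv$ in place of $R$. The next lemma is the key to the theorem.

\begin{lemma}\label{lem:key}
Let $X\in\Com{R}$ and $Y\in\Com{\Rv}$. Then
\begin{align}\label{key}
\cb_{X,Y}\,t_{Y,DX}=s_{X,D'Y}\,\cb_{Y,X}.
\end{align}
Consequently, for this pair of maps $t$, $s$ and any third factor in $\cC$,
\begin{align}\label{swap}
\tau t_1=s_2\tau,\qquad\tau t_2=s_1\tau .
\end{align}
\end{lemma}

\begin{proof}
By \eqref{defs} and the naturality of $\cb$,
\begin{align}
\cb\,t&=(\id\ot\lambda')\,\cb_1\cb_2c_2\,(\delta'\ot\id)=(\id\ot\lambda')(\cb\delta'\ot\id),\notag\\
s\,\cb&=(\lambda\ot\id)\,c_2\cb_2\cb_1\,(\id\ot\delta)=(\lambda\cb\ot\id)(\id\ot\delta).\label{sc}
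\end{align}
By \eqref{D} and \eqref{mirror}, both maps are equal to $(\id\ot e\ot\id)(\cb\delta'\ot\delta)$. Now \eqref{swap} follows from Lemma \ref{lem:twist}.
\end{proof}

\begin{corol}\label{cor:tensor}
Let $X,X'\in\Com{R}$ and $Y,Y'\in\Com{\Rv}$. Then
\begin{enumerate}
\item $\cb_{X,X'}:DX\ot DX'\to D(X'\ot X)$ is $\Rv$-linear,
\item $\cb_{Y,Y'}:D'(Y\ot Y')\to D'Y'\ot D'Y$ is $R$-linear.
\end{enumerate}
In particular, the rational modules in $\cC$ over $R$, and over $\Rv$, are closed under tensor products.
\end{corol}

\begin{proof}
We apply Lemma \ref{lem:linear}, and use \eqref{tau}, \eqref{hexagon} and \eqref{key}.

(1) We need $\cb_1\,t_{Y,DX\ot DX'}=t_{Y,D(X'\ot X)}\,\cb_2$ for all $Y\in\Com{\Rv}$. After composing on the left with $\cb_{X'\ot X,Y}$, this reads $\tau t_2t_1=s_1s_2\tau$.

(2) We need $\cb_1\,s_{X,D'(Y\ot Y')}=s_{X,D'Y'\ot D'Y}\,\cb_2$ for all $X\in\Com{R}$. After composing on the right with $\cb_{Y\ot Y',X}$, this reads $\tau t_1t_2=s_2s_1\tau$.

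Both equations hold by \eqref{swap}.
\end{proof}

\section{The isomorphism}\label{sec:main}

The trivial modules are $D\fie$ and $D'\fie$. Hence, by Corollary \ref{cor:tensor}, $\yd{R\#H}_{\rat}$ and $\yd{\Rv\#H}_{\rat}$ are braided monoidal categories. We describe their objects as in Lemma \ref{lem:boson}.

\begin{theor}\label{theor:main}
Let $(R,\Rv)$ be a dual pair of Hopf algebras in $\yd{H}$ with bijective antipodes. The following formulas define a braided monoidal isomorphism
\begin{align*}
(\Omega,\omega):\yd{R\#H}_{\rat}\to\yd{\Rv\#H}_{\rat}.
\end{align*}
The functor $\Omega$ does not change the underlying objects and morphisms of $\yd{H}$. The action and the coaction of $\Rv$ on $\Omega(M)$ are
\begin{align}\label{Omega}
\xi m=\langle\xi,m\sws{-1}\rangle m\sws0,\qquad
m\mapsto c^2_{\Rv,M}(m\swoss{-1}\ot m\swoss0),
\end{align}
where $m\swoss{-1}\ot m\swoss0\in\Rv\ot M$ is determined by
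\begin{align}\label{Omega2}
rm=\langle m\swoss{-1},\theta_R(r)\rangle m\swoss0\quad\text{for all }r\in R.
\end{align}
The monoidal structure is
\begin{align}\label{omega}
\omega_{M,N}:\Omega(M)\ot\Omega(N)\to\Omega(M\ot N),\quad
m\ot n\mapsto\cS^{-1}\cS_R(n\sws{-1})m\ot n\sws0,
\end{align}
where $\cS$ is the antipode of $R\#H$.
\end{theor}

\begin{proof}
By \eqref{D}, \eqref{Dprime} and \eqref{ptheta}, the formulas \eqref{Omega} and \eqref{Omega2} apply $D$ to the coaction of $M$ and $D'^{-1}$ to its action. By Proposition \ref{propo:D} they define an isomorphism of categories $\Omega:\cP(R)_{\rat}\to\cP(\Rv)_{\rat}$ with $\Omega(\fie)=\fie$.

(1) \emph{The Yetter-Drinfeld condition.} The rational modules $D(R)$ and $D'(\Rv)$ associated with the regular comodules are faithful over $\Rv$ and over $R$, respectively, since
\begin{align*}
\varepsilon(\xi r)=\langle\xi,r\rangle\ \text{ in }D(R),\qquad
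\varepsilon(r\xi)=\langle\xi,\theta_R(r)\rangle\ \text{ in }D'(\Rv).
\end{align*}
Tensoring them with an object of $\cC$ preserves rationality. Thus, for both Hopf algebras, Proposition \ref{propo:braid} says that the Yetter-Drinfeld condition is equivalent to the braid relation for all comodules and all \emph{rational} modules.

Let $M\in\cP(R)_{\rat}$, $X\in\Com{R}$ and $Y\in\Com{\Rv}$. By \eqref{swap},
\begin{align*}
\tau\,t_1t_2t_1=s_2s_1s_2\,\tau,\qquad\tau\,t_2t_1t_2=s_1s_2s_1\,\tau
\end{align*}
on $Y\ot\Omega(M)\ot DX$. So the braid relation for $t$ holds on $Y\ot\Omega(M)\ot DX$ if and only if the braid relation for $s$ holds on $X\ot M\ot D'Y$. Every rational module in $\cC$ has the form $DX$, respectively $D'Y$. Therefore $M\in\yd{R\#H}$ if and only if $\Omega(M)\in\yd{\Rv\#H}$, and $\Omega$ restricts to an isomorphism between the two categories in the theorem.

(2) \emph{The maps $\omega$.} Let $M,N\in\yd{R\#H}_{\rat}$. By \eqref{bigS},
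\begin{align*}
\lambda\cb(m\ot r)=r\sw0\cS^{-1}(r\sw{-1})m=\cS^{-1}\cS_R(r)m
\end{align*}
for all $m\in M$, $r\in R$. Hence, by \eqref{sc}, the map \eqref{omega} is the composition
\begin{align*}
\Omega(M)\ot\Omega(N)\xrightarrow{\ \cb_{M,N}\ }\Omega(N\ot M)\xrightarrow{\ s_{N,M}\ }\Omega(M\ot N).
\end{align*}
The first map is $\Rv$-linear by Corollary \ref{cor:tensor}\,(1). It is $\Rv$-colinear, as one sees by applying $D'^{-1}$ to Corollary \ref{cor:tensor}\,(2). The second map is the image under $\Omega$ of the braiding of $\yd{R\#H}$. Thus $\omega$ is a natural isomorphism in $\yd{\Rv\#H}_{\rat}$, and $\omega_{\fie,M}=\id=\omega_{M,\fie}$.

(3) \emph{The axioms of a braided monoidal functor.} Let $L,M,N\in\yd{R\#H}_{\rat}$. By the naturality of $\cb$, \eqref{hexagon} and \eqref{tau},
\begin{align*}
\omega_{L\ot M,N}(\omega_{L,M}\ot\id)&=s_{N,L\ot M}\,s_2\,\cb_{M\ot L,N}\,\cb_1=s_2s_1s_2\,\tau,\\
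\omega_{L,M\ot N}(\id\ot\omega_{M,N})&=s_{M\ot N,L}\,s_1\,\cb_{L,N\ot M}\,\cb_2=s_1s_2s_1\,\tau.
\end{align*}
These maps agree by Proposition \ref{propo:braid}\,(1), so $(\Omega,\omega)$ is monoidal. It is braided, since by \eqref{key}
\begin{align*}
\omega_{N,M}\,t_{\Omega(M),\Omega(N)}=s_{M,N}\,\cb_{N,M}\,t_{\Omega(M),\Omega(N)}
=s_{M,N}\,s_{N,M}\,\cb_{M,N}=s_{M,N}\,\omega_{M,N}.
\end{align*}
This proves the theorem.
\end{proof}

\begin{remar}
In \cite[Theorem 7.1]{HS13} it is assumed in addition that the rational $\Rv$-modules in $\cC$, and their tensor products, detect the non-zero elements of $\Rv\#H$ and of $(\Rv\#H)^{\ot2}$. This is always true. By the proof of Proposition \ref{propo:braid}, the rational module $Z=D(R)\ot H$ is faithful over $\Rv\#H$, and then $Z\ot Z$ is faithful over $(\Rv\#H)^{\ot2}$.
\end{remar}

We close with the supplement for graded pairs, compare \cite[Corollary 7.2]{HS13}. If $R=\bigoplus_{n\ge0}R(n)$ is a graded Hopf algebra in $\cC$, $M\in\yd{R\#H}$ and $n\geq0$, let
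\begin{align*}
\cF^{\delta}_nM&=\{m\in M\mid\delta(m)\in\textstyle\bigoplus_{i\le n}R(i)\ot M\},\\
\cF^{\mu}_nM&=\{m\in M\mid R(i)m=0\text{ for all }i>n\}.
\end{align*}

\begin{corol}\label{cor:graded}
In the situation of Theorem \ref{theor:main}, let $R$ and $\Rv$ be $\mathbb N_0$-graded Hopf algebras in $\cC$ with $\langle\Rv(i),R(j)\rangle=0$ for $i\ne j$. Let $M\in\yd{R\#H}_{\rat}$.
\begin{enumerate}
\item For all $n\ge0$, $\cF^{\mu}_n\Omega(M)=\cF^{\delta}_nM$ and $\cF^{\delta}_n\Omega(M)=\cF^{\mu}_nM$.
\item If $M$ is $\mathbb Z$-graded, then so is $\Omega(M)$, with $\Omega(M)(n)=M(-n)$.
\end{enumerate}
\end{corol}

\begin{proof}
The bijection $\theta_R$ preserves each $R(i)$, and $c^2$ preserves $\Rv(i)\ot M'$ for each subobject $M'\subseteq M$ in $\cC$. Let $m\in M$. By \eqref{Omega} and \eqref{Omega2}, $\Rv(i)m=0$ if and only if the $R$-coaction of $m$ has no component in $R(i)\ot M$, and $R(i)m=0$ if and only if its $\Rv$-coaction has no component in $\Rv(i)\ot M$. This gives (1). If $m\in M(n)$, the same formulas show that $\Rv(i)m\subseteq M(n-i)$, and that the $\Rv$-coaction of $m$ lies in $\bigoplus_i\Rv(i)\ot M(n+i)$. This gives (2).
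\end{proof}

The construction of the reflections of Nichols algebras in \cite[Section 8]{HS13} uses only the properties of $(\Omega,\omega)$ stated in Theorem \ref{theor:main} and Corollary \ref{cor:graded}. It applies without change, and we do not repeat it.

\begin{thebibliography}{BLS15}

\bibitem[BLS15]{BLS15}
A.~Barvels, S.~Lentner, and C.~Schweigert, \emph{Partially dualized Hopf algebras have equivalent Yetter-Drinfel'd modules}, J. Algebra \textbf{430} (2015), 303--342; arXiv:1402.2214.

\bibitem[Bes97]{Bes97}
Yu.~N.~Bespalov, \emph{Crossed modules and quantum groups in braided categories}, Appl. Categ. Structures \textbf{5} (1997), 155--204.

\bibitem[Gar69]{Gar69}
F.~A.~Garside, \emph{The braid group and other groups}, Quart. J. Math. Oxford (2) \textbf{20} (1969), 235--254.

\bibitem[HS13]{HS13}
I.~Heckenberger and H.-J.~Schneider, \emph{Yetter-Drinfeld modules over bosonizations of dually paired Hopf algebras}, Adv. Math. \textbf{244} (2013), 354--394. Numbers refer to arXiv:1111.4673.

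\bibitem[HS20]{HS20}
I.~Heckenberger and H.-J.~Schneider, \emph{Hopf algebras and root systems}, Math. Surveys Monogr., vol.~247, Amer. Math. Soc., 2020.

\bibitem[Leb13]{Leb13}
V.~Lebed, \emph{R-matrices, Yetter-Drinfel'd modules and Yang-Baxter equation}, Axioms \textbf{2} (2013), 443--476; arXiv:1308.4111.

\bibitem[Li26]{Li26}
B.~Li, \emph{Reflections of Nichols algebras in braided monoidal categories}, preprint (2026), arXiv:2611.08900.

\bibitem[LL26]{LL26}
B.~Li and G.~Liu, \emph{Reflection theory and Cartan graphs of Nichols algebras over coquasi-Hopf algebras}, preprint (2026), arXiv:2602.07946.

\bibitem[Maj94]{Maj94}
S.~Majid, \emph{Cross products by braided groups and bosonization}, J. Algebra \textbf{163} (1994), 165--190.

\bibitem[Rad85]{Rad85}
D.~E.~Radford, \emph{The structure of Hopf algebras with a projection}, J. Algebra \textbf{92} (1985), 322--347.

\end{thebibliography}

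\end{document}
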